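\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Th}[Lemma]{Theorem}
\newtheorem{Prop}[Lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{Ex}[Lemma]{Example}
\newtheorem*{MTh}{Main Theorem}
\theoremstyle{remark}
\newtheorem{Rem}[Lemma]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ker}{Ker}

\title[Projective modules and biuniform modules]{Projective modules over endomorphism rings of uniserial and biuniform modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all the possibilities for the projective right and left modules over the endomorphism ring of a biuniform module. They are governed by two submonoids of $\N_0\cup\{\infty\}$, and we find exactly which pairs occur. For uniserial modules only two cases are possible, which answers a question of Herbera and P\v r\'\i hoda and completes their classification. The proofs use a ring-theoretic characterization of the endomorphism rings of biuniform modules and a homological study of rings of Gerasimov--Sakhaev type. The same method gives a semilocal ring whose monoid of countably generated projective modules is not finitely generated.
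\end{abstract}

\maketitle

A nonzero module $U$ is \emph{biuniform} if any two nonzero submodules have nonzero intersection and any two proper submodules have proper sum. Nonzero uniserial modules are the basic examples. Facchini proved that in $S=\End(U)$ the sets
\[I=\{s\in S\mid s\text{ is not injective}\},\qquad K=\{s\in S\mid s\text{ is not surjective}\}\]
are ideals, and that either $S$ is local or $S/J(S)\cong S/I\times S/K$ is a product of two division rings \cite[Theorem~9.1]{Fa}. In the first case all projective modules are free. In the second case, by a theorem of P\v r\'\i hoda \cite{Pr}, a projective right module $P$ is determined by
\[\dim P=(\dim_{S/I}P/PI,\ \dim_{S/K}P/PK),\]
and similarly on the left. The problem is to decide which dimensions occur.

Projective modules over these rings were studied by Puninski \cite{Pu} and P\v r\'\i hoda \cite{Pr}. Dubrovin and Puninski \cite{DP} classified them for the modules $R/rR$ over a nearly simple chain domain $R$. The most complete result we know is the Main Theorem of Herbera and P\v r\'\i hoda \cite{HP}. It assumes that $U$ is uniserial and that
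\begin{equation}\tag{$\dagger$}\label{dagger}
gf=0\quad\text{for some }f\in K\setminus I\text{ and }g\in I\setminus K.
\end{equation}
It says that on each side the projective modules are direct sums of copies of $S$ and of one further module, which is a pure one-sided ideal. The traces of these two modules are $T=SfS$, which is pure as a right ideal, and $L=SgS$, which is pure as a left ideal. Moreover $T=Sf$ and $L=gS$ when $U$ is finitely presented over a chain domain.

If $U$ is uniserial and \eqref{dagger} fails, then all projective \emph{right} $S$-modules are free \cite{Pu,Pr}. The case of left modules is left open in \cite[after Theorem~4.5]{HP}. The introduction of \cite{HP} also suggests that similar results could hold for biuniform modules. We settle both matters.

Let $\N_0^*=\N_0\cup\{\infty\}$. Let $H_r$ be the monoid of those $n\in\N_0^*$ for which there is a countably generated projective right module $P_n$ of dimension $(n,0)$. Let $H_\ell$ be the monoid of those $n$ for which there is a countably generated projective left module $Q_n$ of dimension $(0,n)$. Call a pair of submonoids of $\N_0^*$ \emph{admissible} if they have the same finite elements, and each of them either is $\{0\}$ or contains $\infty$.

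\begin{MTh}
\emph{(Theorems~\ref{classification}, \ref{dichotomy}, \ref{serial} and \ref{pairs})}
Let $U$ be a biuniform right module over a ring $R$, and assume that $S=\End_R(U)$ is not local.
\begin{enumerate}
\item Every projective right $S$-module is a direct sum of copies of $S$ and of the $P_n$, $n\in H_r$. Every projective left $S$-module is a direct sum of copies of $S$ and of the $Q_n$, $n\in H_\ell$.
\item The pair $(H_r,H_\ell)$ is admissible. Conversely, every admissible pair arises from a cyclic biuniform module over some ring.
\item Let $U$ be uniserial. If \eqref{dagger} holds then $H_r=H_\ell=\N_0^*$. Otherwise all projective right $S$-modules and all projective left $S$-modules are free.
\item Let $U$ be uniserial and satisfy \eqref{dagger}. If $U$ is finitely generated and $R$ is serial, then $T=Sf$ and $L=gS$. Neither of these two hypotheses can be omitted.
\end{enumerate}
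\end{MTh}

So the classification in \cite{HP} remains true for biuniform modules satisfying \eqref{dagger}, although $T$ and $L$ need not be pure (Example~\ref{notpure}). Without \eqref{dagger}, biuniform modules behave very differently from uniserial ones. Freeness of all projective modules is not left-right symmetric, and every numerical semigroup appears.

To prove (2) we first characterize the endomorphism rings of biuniform modules by three conditions on matrices (Theorem~\ref{realization}). We then construct rings satisfying these conditions. They are modelled on the example of Gerasimov and Sakhaev \cite{GS}, a universal localization of $k\langle f,g\rangle/(gf)$ whose projective modules were determined by Dubrovin, P\v r\'\i hoda and Puninski \cite{DPP}.

These rings also show new behaviour among semilocal rings. Herbera and P\v r\'\i hoda \cite{HP14} used pullbacks to realize monoids defined by linear inequalities and congruences, and in particular they found semilocal rings whose projective modules are free on one side only. For a monoid of their kind, the set of finite $n$ such that $(n,0)$ occurs always has the form $d\N_0$, while here it is an arbitrary submonoid of $\N_0$. They ask in \cite[\S1.4]{HP14} whether the monoid of countably generated projective modules over a semilocal ring must be finitely generated. Theorem~\ref{notfg} shows that it need not be.

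Section~1 contains the classification in an axiomatic setting, and Section~2 the characterization of the endomorphism rings. Section~3 treats uniserial modules. The rings are constructed in Section~4 and their monoids are computed in Section~5. Section~6 gives the application to semilocal rings.

\section{Projective modules over rings of type 2}

We write $M^n$ for columns and $M^{1\times n}$ for rows with entries in $M$. We use the following facts, valid over any ring $S$, with $J=J(S)$.
\begin{itemize}
\item[(F1)] Projective modules are direct sums of countably generated ones, and they are free if $S$ is local \cite{Ka}.
\item[(F2)] Projective modules that are isomorphic modulo $J$ are isomorphic \cite{Pr}. By (F1), a projective module that is countably generated modulo $J$ is therefore countably generated.
\item[(F3)] Let $\theta$ be an endomorphism of a countably generated projective module $P$ inducing the identity on $P/PJ$. For each finite subset of $P$ there is $\gamma\in\End(P)$ such that $\gamma\theta$ fixes its elements \cite[Corollary~2.3]{HP14}.
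\item[(F4)] If $F,u\in M_n(S)$, $u$ is invertible and $F^2=uF$, then the direct limit of $S^n\xrightarrow{F}S^n\xrightarrow{F}\cdots$ is projective (see \cite[\S4]{HP}, applied to $M_n(S)$).
\item[(F5)] If $C=C^2$ is a finitely generated left ideal, then $CS$ is the trace of a countably generated projective right module (\cite{Wh}, see \cite[Corollary~2.2]{HP}).
\end{itemize}
Recall also that the trace of a projective right module $P$ is idempotent and that $P=P\Tr(P)$.

The first lemma is a form of results of Z\"oschinger \cite{Zo} and of Facchini, Herbera and Sakhaev \cite[Theorem~7.1]{FHS}.

\begin{Lemma}\label{GF}
Let $I$ and $K$ be ideals of a ring $S$ with $I+K=S$ and $I\cap K=J$. For $n\ge1$ the following are equivalent:
\begin{itemize}
\item[(a)] there are $F,G\in M_n(S)$, invertible modulo $I$ and modulo $K$ respectively, with $GF=0$;
\item[(b)] there is a projective right module $P$ with $P/PJ\cong(S/I)^n$;
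\item[(c)] there is a projective left module $Q$ with $Q/JQ\cong(S/K)^n$.
\end{itemize}
\end{Lemma}

\begin{proof}
Assume (a). Then $F\equiv0$ modulo $K$ and $G\equiv0$ modulo $I$. So $u=F+G$ is invertible and $uF=F^2$. The module given by (F4) satisfies (b).

Assume (b). Then $P=PK$ and $PI=PJ$. Lift an isomorphism $(S/I)^n\to P/PI$ and its inverse to $\alpha\colon S^n\to P$ and $\beta\colon P\to S^n$. By (F3) there is $\gamma$ with $\gamma\alpha\beta\alpha=\alpha$. Put $F=\beta\alpha$ and $G=1-\beta\gamma\alpha$. Then $GF=0$ and $F\equiv1$ modulo $I$. Since $P=PK$, also $G\equiv1$ modulo $K$.

The equivalence of (a) and (c) is symmetric.
\end{proof}

We say that $(S,I,K)$ has \emph{type $2$} if $I\ne K$ are ideals such that $S/I$ and $S/K$ are division rings and $I\cap K=J$. We define $\dim$, $H_r$, $H_\ell$, $P_n$ and $Q_n$ as in the introduction. Let $\Sigma_I$ and $\Sigma_K$ be the sets of square matrices over $S$ that are invertible modulo $I$ and modulo $K$, respectively. Consider the following conditions, for all $\sigma\in\Sigma_I$, $\tau\in\Sigma_K$ and all matrices $x,y$ over $S$ of suitable sizes.
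\begin{itemize}
\item[(B1)] If $\sigma x=0$ then $x=0$.
\item[(B2)] If $y\tau=0$ then $y=0$.
\item[(B3)] If $\sigma x=y\tau$ then $x=z\tau$ for some matrix $z$.
\end{itemize}
Conditions (B1) and (B2) replace the weak Nakayama lemma of \cite[Proposition~3.5]{HP}; compare also \cite[Lemma~4.2]{Pr}. With them, the argument of \cite[\S3]{HP} gives the following.

\begin{Th}\label{classification}
Let $(S,I,K)$ have type $2$ and satisfy {\rm(B1)} and {\rm(B2)}.
\begin{itemize}
\item[(i)] A projective right module $P$ with $P=PI$ is zero. A projective left module $Q$ with $Q=KQ$ is zero.
\item[(ii)] Every projective right module is a direct sum of copies of $S$ and of the $P_n$, and its dimension $(a,b)$ satisfies $a\ge b$. Every projective left module is a direct sum of copies of $S$ and of the $Q_n$, and its dimension satisfies $a\le b$.
\item[(iii)] The pair $(H_r,H_\ell)$ is admissible. All nonzero $P_n$ have the same trace $T$, and all nonzero $Q_n$ have the same trace $L$.
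\item[(iv)] Condition \eqref{dagger} holds if and only if $1\in H_r$. In this case $H_r=H_\ell=\N_0^*$, $P_n\cong P_1^{(n)}$, $Q_n\cong Q_1^{(n)}$, $T=SfS$ and $L=SgS$. Moreover $P_1$ is isomorphic to a pure right ideal and $Q_1$ to a pure left ideal.
\end{itemize}
\end{Th}

\begin{proof}
By symmetry we only consider right modules.

(i) Write $P$ as the image of a column-finite idempotent matrix $E$. Its entries lie in $I$. Let $x\in P$, and let $x_0$ and $E_0$ be the restrictions of $x$ and $E$ to the finite support of $x$. Then $(1-E_0)x_0=0$, so $x=0$ by (B1).

(ii) By (F1) we may assume that $P$ is countably generated, of dimension $(a,b)$. If $a=b=\infty$ then $P$ is free by (F2). Otherwise $n=\min(a,b)$ is finite. An epimorphism $P\to(S/J)^n$ lifts to an epimorphism $P\to S^n$, so $P\cong S^n\oplus P'$ with $\dim P'=(a-n,b-n)$. If $n=a$ then $P'=0$ by (i). If $n=b$ then $P'\cong P_{a-b}$.

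(iii) The finite elements of $H_r$ and $H_\ell$ agree by Lemma~\ref{GF}. If $0\ne n\in H_r$ then $P_n^{(\omega)}$ has dimension $(\infty,0)$. Thus $\infty\in H_r$ and $\Tr(P_n)=\Tr(P_\infty)$.

(iv) The equivalence is Lemma~\ref{GF} for $n=1$. By \cite[Proposition~4.2]{HP}, if $gf=0$ and $f+g$ is a unit, there is a projective pure right ideal containing $f$ with trace $SfS$. By purity its radical factor is its image $K/J$ in $S/J$, so it has dimension $(1,0)$. The rest follows from (F2).
\end{proof}

\section{Endomorphism rings of biuniform modules}

\begin{Th}\label{realization}
A ring $S$ is isomorphic to the endomorphism ring of a biuniform module if and only if either $S$ is local, or there are ideals $I,K$ such that $(S,I,K)$ has type $2$ and satisfies {\rm(B1)--(B3)}. The module can be chosen cyclic. In the second case it can be chosen so that $I$ and $K$ consist of its non-injective and its non-surjective endomorphisms, respectively.
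\end{Th}

\begin{proof}
Let $U$ be biuniform, with $S=\End(U)$ not local, and let $I,K$ be as in the introduction. For $\sigma\in\Sigma_I$ choose $\sigma'$ with $1-\sigma'\sigma\in M_n(I)$. The intersection $Z$ of the kernels of the entries of $1-\sigma'\sigma$ is nonzero. So $\sigma'\sigma$ is the identity on the essential submodule $Z^n$ of $U^n$, and $\sigma$ is injective on $U^n$. For $\tau\in\Sigma_K$ choose $\tau'$ with $1-\tau\tau'\in M_n(K)$. The image of $1-\tau\tau'$ is superfluous in $U^n$, so $\tau$ is surjective. This gives (B1) and (B2). If $\sigma x=y\tau$ then $x$ vanishes on $\Ker\tau$, which gives (B3).

For the converse we put $I=K=J$ if $S$ is local, so that (B1)--(B3) hold in both cases. Call a left $S$-module $M$ \emph{torsion-free} if every $\sigma\in\Sigma_I$ acts injectively on columns over $M$, and \emph{divisible} if every $\tau\in\Sigma_K$ acts surjectively. Let $\mathcal C$ be the class of modules with both properties. It is closed under direct sums. Torsion-freeness passes to extensions and to unions of chains, and divisibility passes to quotients.

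\emph{Step 1. There is a module $D\supseteq S$ with $D,D/S\in\mathcal C$.} We build a continuous chain starting with $D_0=S$. To obtain $D_{\alpha+1}$, adjoin to $D_\alpha$ a column $z_\alpha$ of new generators subject to $\tau_\alpha z_\alpha=v_\alpha$, where $\tau_\alpha\in\Sigma_K$ and $v_\alpha$ is a column over $D_\alpha$. The map $D_\alpha\to D_{\alpha+1}$ is injective by (B2). Its cokernel $S^{1\times n}/S^{1\times n}\tau_\alpha$ is torsion-free by (B3), and $S$ is torsion-free by (B1). Treat in this way all systems over the module built so far, and repeat $\omega$ times. The union $D$ is as required.

Call $w\in D$ \emph{generic} if it can be sent to any element of any divisible module by a homomorphism defined on $D$. The element $1$ is generic, since the images of the $z_\alpha$ can be chosen recursively.

\emph{Step 2. For every $w\in D$, one of $w$ and $1-w$ is generic.} Fix an expression of each $v_\alpha$ in terms of $1$ and finitely many earlier $z_\beta$. By transfinite induction, every finite set of indices lies in a finite set closed under this dependence. Choose such a set containing the indices needed to express $w$, and collect its generators in a column $z$. Their defining relations take the form $\tau z=a\cdot1$, with $\tau\in\Sigma_K$ block triangular, and $w=bz+c\cdot1$. Modulo $K$, the Schur complements of $\tau$ in
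\[\begin{pmatrix}\tau&-a\\ b&c\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}\tau&-a\\ -b&1-c\end{pmatrix}\]
add up to $1$. So one of these matrices lies in $\Sigma_K$, say the first. Given $x$ in a divisible module $M$, there are then $z'$ and $e$ over $M$ with $\tau z'=ae$ and $bz'+ce=x$. Send $1\mapsto e$ and $z\mapsto z'$, and choose the images of the other generators recursively. This sends $w$ to $x$. In the other case the same argument applies to $1-w$.

\emph{Step 3. Let $x,y$ be nonzero elements of $M\in\mathcal C$. Then $M\oplus M$ has a quotient in $\mathcal C$ in which $(x,0)$ and $(0,y)$ have the same nonzero image.} Let $C$ be the set of all $bz$, where $b$ is a row over $S$ and $z$ is a column over $M\oplus M$ such that $\sigma z=a\cdot(x,-y)$ for some $\sigma\in\Sigma_I$ and some column $a$ over $S$. Block diagonal matrices show that $C$ is a submodule, and it contains $(x,-y)$.

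Suppose that $\sigma'z'$ has entries in $C$, with $\sigma'\in\Sigma_I$. Then $\sigma'z'=b'z$ for a matrix $b'$ and a single $z$ as above. The matrix $\left(\begin{smallmatrix}\sigma&0\\-b'&\sigma'\end{smallmatrix}\right)$ shows that $z'$ has entries in $C$. Thus $(M\oplus M)/C\in\mathcal C$.

Suppose that $(x,0)=bz\in C$, and write $z=(z_1,z_2)$. Then
\[\begin{pmatrix}\sigma&-a\\ b&-1\end{pmatrix}\begin{pmatrix}z_1\\ x\end{pmatrix}=0,\qquad\begin{pmatrix}\sigma&-a\\ b&0\end{pmatrix}\begin{pmatrix}z_2\\ -y\end{pmatrix}=0.\]
Modulo $I$ the two Schur complements of $\sigma$ differ by $1$, so one of the matrices lies in $\Sigma_I$. This is impossible, as $M$ is torsion-free.

\emph{Step 4. The module.} Let $U$ be the direct sum of a set of representatives of the modules in $\mathcal C$ of cardinality at most $|D|+\aleph_0$, with $D$ among them. Let $R=\End_S(U)$, acting on the right. Every $S$-homomorphism between direct summands of $U$ extends to an element of $R$. Hence each generic element of $D$ generates $U_R$. Any two elements of $U$ lie in a finite subsum, so Step~3 shows that $U_R$ is uniform.

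Let $U_R=X+Y$. Decomposing $1$ and projecting onto $D$, we find $w\in D\cap X$ with $1-w\in Y$. By Step~2, $X=U$ or $Y=U$. So $U_R$ is cyclic and biuniform.

The map $S\to\End_R(U)$ is injective since $S\subseteq D$. Let $\varphi\in\End_R(U)$. It commutes with the projection onto $D$ and with the element of $R$ given by $D\to D/S$. Hence $\varphi(1)=s\in S$. As $U=1R$, the map $\varphi$ is multiplication by $s$. Thus $S=\End_R(U)$.

Finally, the ideals of non-injective and of non-surjective endomorphisms are contained in $I$ and $K$, respectively. If $S$ is not local they are maximal, so they equal $I$ and $K$.
\end{proof}

\begin{Rem}
Theorem~\ref{classification} also covers the other class proposed in \cite{HP}, the modules $U=R/rR$ with $R$ a local domain and $0\ne r\in J(R)$. The relation $ar=ra'$ identifies $S=\End(R/rR)$ with $\End(R/Rr)$, acting on the right. The ring $S$ is local or has type~$2$, with $K$ given by $a\in J(R)$ and $I$ by $a'\in J(R)$ \cite[\S6.1]{HP}. By Nakayama's Lemma, $\Sigma_K$ acts surjectively on columns over $R/rR$, and $\Sigma_I$ acts surjectively on rows over $R/Rr$. This gives (B2) and (B1). We do not determine which admissible pairs occur in this class.
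\end{Rem}

\section{Uniserial modules}

In this section $U$ is a uniserial right $R$-module such that $S=\End_R(U)$ is not local. If $g$ is an epimorphism then $Sg=\{s\mid\Ker g\subseteq\Ker s\}$. If $f$ is a monomorphism then $fS=\{s\mid s(U)\subseteq f(U)\}$. So the left ideals generated by epimorphisms form a chain, and so do the right ideals generated by monomorphisms.

\begin{Lemma}\label{ore}
The set $S\setminus K$ is a left denominator set, and $S\setminus I$ is a right denominator set. The rings of fractions $S_K$ and $S_I$ are local, with residue division rings $S/K$ and $S/I$. Moreover,
\begin{align*}
\Ker(S\to S_K)&=\{s\mid gs=0\text{ for some }g\notin K\},\\
\Ker(S\to S_I)&=\{s\mid sf=0\text{ for some }f\notin I\}.
\end{align*}
\end{Lemma}

\begin{proof}
Let $g\notin K$ and $s\in S$. We look for $g'\notin K$ with $g's\in Sg$. If $s\notin K$, then either $s\in Sg$ or $g=g's$, where necessarily $g'\notin K$. If $s\in K$, the first case gives $g_1\notin K$ with $g_1(1-s)\in Sg$. Choose $g'\in\{g,g_1\}$ lying in $Sg\cap Sg_1$. Then $g's=g'-g'(1-s)\in Sg$.

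Since $sg=0$ implies $s=0$, the ring $S_K$ exists and the kernel is as stated. The map $S\to S/K$ extends to $S_K$. A fraction $g^{-1}s$ with nonzero image has $s\notin K$, so it is a unit. Hence $S_K$ is local. The proof for $I$ is the same with sides exchanged.
\end{proof}

\begin{Th}\label{dichotomy}
The following are equivalent:
\begin{itemize}
\item[(a)] some projective right $S$-module is not free;
\item[(b)] some projective left $S$-module is not free;
\item[(c)] condition \eqref{dagger} holds;
\item[(d)] $H_r=H_\ell=\N_0^*$.
\end{itemize}
\end{Th}

\begin{proof}
By Theorems~\ref{realization} and \ref{classification}, (c) and (d) are equivalent and imply (a) and (b).

Assume (b). By Theorem~\ref{classification} there is a projective left module $Q$ with $Q=IQ$ and $Q\ne KQ$. The free $S_I$-module $S_I\otimes_SQ$ has rank $\dim Q/IQ=0$. So every homomorphism $Q\to S$ becomes zero after composition with $S\to S_I$, that is, $\Tr(Q)\subseteq\Ker(S\to S_I)$. As $Q\ne KQ$, there is $g\in\Tr(Q)\setminus K$. By Lemma~\ref{ore}, $gf=0$ for some $f\notin I$. Then $f\in K$ and $g\in I$, which is (c).

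The same argument with $S_K$ gives the known implication from (a) to (c).
\end{proof}

We turn to the generation of the trace ideals. A ring is \emph{serial} if it is a direct sum of uniserial modules on each side.

\begin{Th}\label{serial}
Assume \eqref{dagger}. If $R$ is serial and $U$ is finitely generated, then $T=Sf'$ for every monomorphism $f'\in T$, and $L=g'S$ for every epimorphism $g'\in L$.
\end{Th}

\begin{proof}
Since $R$ is semiperfect, $U\cong eR/N$ for a local idempotent $e$. The modules $eR$ and $Re$ are uniserial. The elements of $S$ are induced by the $x\in eRe$ with $xN\subseteq N$.

Let $x,y$ induce monomorphisms. As $Re$ is uniserial, we may assume that $x=zy$ with $z\in eRe$. Since $yR\not\subseteq N$ we have $N\subseteq yR$, and injectivity gives $N=yN$. Thus $zN=xN\subseteq N$, so $z$ induces an endomorphism. Hence any two monomorphisms generate comparable left ideals of $S$.

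Let $x,y$ induce epimorphisms. They are units of $eRe$, and we may assume that $xN\subseteq yN$. Then $y^{-1}x$ induces an endomorphism. Hence any two epimorphisms generate comparable right ideals of $S$.

Let $t\in T$ be a monomorphism. Either $t\in Sf'$, or $f'=ct$ with $c\notin I$. Since $T=SfS\subseteq\Ker(S\to S_K)$, there is $g''\in I\setminus K$ with $g''t=0$. In the second case one of $c$ and $c+g''$ is a unit $v$, and $f'=vt$. So $t\in Sf'$ in both cases. If $t\in T$ is not a monomorphism then $t+f'$ is one, and again $t\in Sf'$. The proof for $L$ is symmetric.
\end{proof}

\begin{Ex}\label{countable}
\emph{Finite generation cannot be omitted, even over a chain domain.} A chain domain is nearly simple if it has exactly three ideals. Such rings exist \cite{DP}. The condition is first order: it says that there are nonzero non-units, and that any two of them satisfy $r=asb$ for some $a,b$. So there is a countable nearly simple chain domain $R$.

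For $0\ne r\in J(R)$, the module $U=R/rR$ satisfies \eqref{dagger} \cite[Example~6.9]{HP}. Let $u=f+g$ and $V_m=u^{-m}f(U)$. Since $uf=f^2$, the chain $(V_m)$ is strictly increasing. Let $V$ be its union. Then $u(V)=V$ and $f(V)\subseteq V_0$. So $g=u-f$ restricts to an epimorphism of $V$, and the restrictions of $f$ and $g$ satisfy \eqref{dagger} in $S_V=\End_R(V)$.

The endomorphism $g_m=gu^m$ of $V$ is nonzero and vanishes on $V_m$. Choose $m_1<m_2<\cdots$ with $g_{m_i}(V_{m_{i+1}})\ne0$. The sums $\sum_{i\in X}g_{m_i}$, for $X\subseteq\N$, are pointwise finite and pairwise distinct. Thus $S_V$ is uncountable, and so is its trace ideal $T\supseteq fS_V$.

On the other hand, the image of any $t\in T$ lies in a cyclic submodule $xR$ of $V$. Then $st$ is determined by $s(x)$, so $S_Vt$ is countable. Hence $T$ is not even countably generated as a left ideal.
\end{Ex}

\begin{Ex}
\emph{The hypothesis on $R$ cannot be omitted, even for finitely presented modules.} We apply a standard duality to the module $V$ above. Choose an injective cogenerator $E$ with an exact sequence $0\to V\xrightarrow{\iota}E\xrightarrow{\eta}E$. One can take $E=E_0^{\N}$, where $E_0$ is an injective cogenerator containing the injective hull $E(V)$ and $E(V)/V$.

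Let $\Lambda=\End_R(E)$. Then $V^*=\Hom_R(V,E)=\Lambda\iota\cong\Lambda/\Lambda\eta$. This module is uniserial, because $\Ker\varphi\subseteq\Ker\psi$ implies $\psi\in\Lambda\varphi$. An endomorphism of $V^*$ sends $\iota$ to a map annihilated by $\eta$, hence to $\iota s$ for a unique $s\in S_V$. So $V^*$, as a right $\Lambda^{\rm op}$-module, has endomorphism ring $S_V^{\rm op}$, with monomorphisms and epimorphisms exchanged.

It follows that for $V^*$ the ideal $L$ is not countably generated as a right ideal. Dualizing again gives a finitely presented uniserial module for which $T$ is not countably generated as a left ideal.
\end{Ex}

\section{A general construction of rings of Gerasimov--Sakhaev type}

Fix a nearly simple chain domain $R$, and let $k$ be its centre. This is a field, because a nonzero central non-unit $c$ would give $cR=J(R)=c^2R$. Let $(S_0,I_0,K_0)$ be the endomorphism ring of $R/rR$, with $0\ne r\in J(R)$. It is a $k$-algebra satisfying \eqref{dagger}. Replacing $f$ by $f(f+g)^{-1}$ and $g$ by $(f+g)^{-1}g$, we obtain $f_0,g_0\in S_0$ with
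\[g_0f_0=0,\qquad f_0\equiv(1,0),\quad g_0\equiv(0,1)\quad\text{in }S_0/I_0\times S_0/K_0.\]

\subsection{The algebras}
A \emph{block} consists of finitely many noncommuting variables, a $p\times q$ matrix $G$ and a $q\times s$ matrix $F$ of polynomials in them, and two assignments $\eps_1,\eps_2$ of scalars to the variables. We use the following types.
\begin{itemize}
\item \emph{Type $n$}, for $n\ge1$. The variables are the entries of two $n\times n$ matrices $F$ and $G$. We set $\eps_1(F)=\eps_2(G)=1$ and $\eps_2(F)=\eps_1(G)=0$.
\item \emph{Type $\mathsf r$}. The variables are $f_1,f_2$ and the entries of a $2\times2$ matrix $Y$. Here $G=1-Yf_1$ and $F=(f_1,f_2)^t$. We set $\eps_1(f_1)=1$, $\eps_2(f_1)=0$, $\eps_j(f_2)=0$ and $\eps_j(Y)=1$.
\item \emph{Type $\mathsf l$}. The variables are $g_1,g_2$ and the entries of a $2\times2$ matrix $Z$. Here $G=(g_1,g_2)$ and $F=1-g_1Z$. We set $\eps_1(g_1)=0$, $\eps_2(g_1)=1$, $\eps_j(g_2)=0$ and $\eps_j(Z)=1$.
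\end{itemize}
Take a nonempty, at most countable family of blocks $(G_i,F_i)$ in disjoint sets of variables, with union $\mathcal X$. Put
\[A=k\langle\mathcal X\rangle/(\text{the entries of all }G_iF_i).\]
Then $\eps_1,\eps_2$ define algebra maps $A\to k$. The opposite algebra is of the same kind, with $F_i$ and $G_i^t$, the types $\mathsf r$ and $\mathsf l$, and the maps $\eps_1$ and $\eps_2$ interchanged. This is what we mean below by symmetry.

Let $\Sigma$ be any set of square matrices over $A$ that are invertible under both $\eps_1$ and $\eps_2$. Let $B=A_\Sigma$ be the universal $\Sigma$-inverting algebra; $\Sigma=\emptyset$ gives $B=A$. The maps $\eps_j$ extend to $B$ and define one-dimensional left and right modules $k_j$. For a left module $N$ put $d_j(N)=\dim_k(k_j\otimes_BN)$, and similarly for right modules.

\begin{Lemma}\label{rank}
Projective right $B$-modules satisfy $d_1\ge d_2$, and projective left $B$-modules satisfy $d_1\le d_2$.
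\end{Lemma}

\begin{proof}
Let $u=f_0+g_0$. Define $A\to S_0$ on the three types of blocks by
\[(F,G)\mapsto(f_01_n,g_01_n),\quad(f_1,f_2,Y)\mapsto(f_0,0,u^{-1}1_2),\quad(g_1,g_2,Z)\mapsto(g_0,0,u^{-1}1_2).\]
The relations hold since $g_0f_0=0$. This map reduces to $\eps_1$ modulo $I_0$ and to $\eps_2$ modulo $K_0$. Hence it inverts $\Sigma$ and extends to $B$. A projective $B$-module induces a projective $S_0$-module of dimension $(d_1,d_2)$, so Theorem~\ref{classification}(ii) applies.
\end{proof}

\subsection{A formula for the second Tor}
For a right $B$-module $X$ and a left $B$-module $N$, define the vector spaces
\[\kappa_i(X)=\{\xi\in X^{1\times p_i}\mid\xi G_i=0\},\qquad\lambda_i(N)=\{\nu\in N^{s_i}\mid F_i\nu=0\}.\]
For blocks of each type we have
\begin{equation}\label{simple}
\kappa_i(k_1)=k^{1\times p_i},\quad\kappa_i(k_2)=0,\quad\lambda_i(k_1)=0,\quad\lambda_i(k_2)=k^{s_i}.
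\end{equation}
Call $B$ \emph{good} if for each $i$ either $\kappa_i(B)=0$ or $\lambda_i(B)=0$. We shall see in Proposition~\ref{good} that this is always so. The next proof uses universal derivations as in Bergman and Dicks \cite{BD}.

\begin{Lemma}\label{tor}
Let $B$ be good. Then its left and right global dimensions are at most $2$, and there is a natural isomorphism
\begin{equation}\label{tor2}
\Tor_2^B(X,N)\cong\bigoplus_i\kappa_i(X)\otimes_k\lambda_i(N).
\end{equation}
If all $\lambda_i(N)$ vanish then $N$ has projective dimension at most $1$. The same holds for $X$ if all $\kappa_i(X)$ vanish.
\end{Lemma}

\begin{proof}
Unadorned tensor products are over $k$. Let $\delta\colon k\langle\mathcal X\rangle\to B\otimes k\mathcal X\otimes B$ be the derivation with $\delta(x)=1\otimes x\otimes1$ for $x\in\mathcal X$. Consider the sequence of bimodules
\begin{equation}\label{resolution}
\bigoplus_iB^{1\times p_i}\otimes B^{s_i}\xrightarrow{\ \partial\ }B\otimes k\mathcal X\otimes B\longrightarrow B\otimes B\longrightarrow B\longrightarrow0.
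\end{equation}
The middle map sends $1\otimes x\otimes1$ to $x\otimes1-1\otimes x$, and on the summand of a block $(G,F)$,
\[\partial(\xi\otimes\nu)=\xi\,\delta(GF)\,\nu=\xi\,\delta(G)\,F\nu+\xi G\,\delta(F)\,\nu.\]
The cokernel of $\partial$ represents the $k$-derivations from $A$ to a $B$-bimodule $M$. The kernel of $B\otimes B\to B$ represents those from $B$ to $M$. A derivation from $A$ amounts to a lifting of $A\to B$ to the trivial extension $B\ltimes M$. Such a lifting inverts $\Sigma$, so it extends uniquely to $B$. Therefore \eqref{resolution} is exact.

Define a second bimodule map, block by block, by
\[\partial'(\xi\otimes\nu)=(\xi\otimes F\nu,\ \xi G\otimes\nu).\]
Clearly $\partial$ factors through $\partial'$. We claim that $\partial'$ also factors through $\partial$. If $W$ is an $a\times b$ matrix of distinct variables, then $\xi\otimes\nu\mapsto\xi\delta(W)\nu$ identifies $B^{1\times a}\otimes B^b$ with the summand of $B\otimes k\mathcal X\otimes B$ belonging to these variables. For type $n$, the components of $\partial$ at $G$ and at $F$ are thus the two components of $\partial'$.

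For type $\mathsf r$, the component of $\partial$ at $Y$ is $-\xi\otimes f_1F\nu$. As $Yf_1F=F$, composing it with $-1\otimes Y$ gives $\xi\otimes F\nu$. Hence $\xi\delta(G)F\nu$ factors through $\partial$, and by subtraction so does $\xi G\delta(F)\nu$. The component of the latter at $F$ is $\xi G\otimes\nu$. Type $\mathsf l$ is symmetric, and the claim follows.

Consequently $X\otimes_B\partial\otimes_BN$ and $X\otimes_B\partial'\otimes_BN$ have the same kernel, which is the right-hand side of \eqref{tor2}. Taking $X=N=B$ shows that $\partial$ is injective. So \eqref{resolution} is a free bimodule resolution of $B$ of length $2$, and it splits on each side. Tensoring it with any module gives a free resolution of that module. This proves the bound on the global dimensions and \eqref{tor2}.

If all $\lambda_i(N)=0$, then each $F_i\colon N^{s_i}\to N^{q_i}$ is a split injection of vector spaces. So $\partial'\otimes_BN$, and hence $\partial\otimes_BN$, is a split injection of left modules. Thus $N$ has projective dimension at most $1$. The argument for $X$ is symmetric.
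\end{proof}

Let $B$ be good. By \eqref{simple} and \eqref{tor2}, $\Tor_2^B(k_2,-)=0$, and $\Tor^B_2(k_1,N)=0$ if and only if all $\lambda_i(N)=0$. Hence the class of left modules
\[\mathcal N_B=\{N\mid\Tor_2^B(k_1,N)=0=\Tor_1^B(k_2,N)\}\]
is closed under submodules, and its members have projective dimension at most~$1$. It contains $B$ and is closed under direct sums and direct limits.

\begin{Lemma}\label{operations}
Let $B$ be good and let $N\in\mathcal N_B$.
\begin{itemize}
\item[(i)] Every finitely generated submodule $W$ of $N$ satisfies
\[d_2(W)+\dim\Tor_1^B(k_1,W)\le d_1(W).\]
\item[(ii)] Let $\tau\in M_n(B)$ with $\eps_2(\tau)$ invertible, and let $v\in N^n$. The module obtained from $N$ by adjoining generators $z$ subject to $\tau z=v$ lies in $\mathcal N_B$.
\item[(iii)] Let $\sigma\in M_n(B)$ with $\eps_1(\sigma)$ and $\eps_2(\sigma)$ invertible. If $z\in N^n$ and $\sigma z=0$, then $N/\sum_jBz_j\in\mathcal N_B$.
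\end{itemize}
\end{Lemma}

\begin{proof}
(i) The kernel $\Omega$ of an epimorphism $B^{1\times m}\to W$ is projective, because $W\in\mathcal N_B$. We have $d_2(\Omega)=m-d_2(W)$ and $d_1(\Omega)=m-d_1(W)+\dim\Tor_1^B(k_1,W)$. Now apply Lemma~\ref{rank}.

For (ii) and (iii), observe that if $W\subseteq N$ is finitely generated, $d_1(W)\le d_2(W)$, and $k_2\otimes_BW\to k_2\otimes_BN$ is injective, then $N/W\in\mathcal N_B$. Indeed, $\Tor_2^B(k_1,N/W)$ embeds in $\Tor_1^B(k_1,W)$, which vanishes by (i). The injectivity gives $\Tor_1^B(k_2,N/W)=0$.

In (iii) take $W=\sum_jBz_j$, for which $d_1(W)=d_2(W)=0$. In (ii) the new module is $(N\oplus B^{1\times n})/W$, where $W$ is the image of the map $y\mapsto(-yv,y\tau)$ on $B^{1\times n}$. This map is injective after tensoring with $k_2$. Hence so is the inclusion of $W$, and $d_2(W)=n\ge d_1(W)$. The observation applies to $N\oplus B^{1\times n}$.
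\end{proof}

\begin{Prop}\label{good}
The algebra $A_\Sigma$ is good for every $\Sigma$.
\end{Prop}

\begin{proof}
We start with $A$. In a degree-lexicographic order, the leading words of the relations have the form $g_{ac}f_{cb}$, $y_{ab}f_1f_b$ or $g_ag_1z_{ab}$, according to the type. There are no overlaps or inclusions among them. By the Diamond Lemma \cite{Be}, the words avoiding them form a basis of $A$. For types $n$ and $\mathsf r$, the entries of $F_i$ are distinct variables, none of which begins a leading word. So $\lambda_i(A)=0$. For type $\mathsf l$, symmetrically, $\kappa_i(A)=0$.

Thus Lemma~\ref{operations} applies to $A$. Start with the left module $A$. Apply successively all the operations (ii) and (iii) available for the current module with matrices from $\Sigma$, taking direct limits at limit stages. Repeat this $\omega$ times. We obtain a map $A\to N$, with $N\in\mathcal N_A$, such that every matrix of $\Sigma$ acts bijectively on columns over $N$. So $N$ is an $A_\Sigma$-module.

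Neither operation changes $\Hom_A(-,M)$ when $M$ is an $A_\Sigma$-module. Since $A\to A_\Sigma$ is a ring epimorphism, $\Hom_{A_\Sigma}(N,M)=\Hom_A(N,M)\cong M$ naturally in $M$. Hence $A_\Sigma\cong N\in\mathcal N_A$, and all $\lambda_i(A_\Sigma)$ vanish.
\end{proof}

\subsection{The semilocal rings}\label{semilocal}
We recall a standard fact. Let $\eps\colon A\to k^t$ be a surjective algebra map, and let $\Sigma$ consist of \emph{all} the matrices it inverts. Then the kernel of $A_\Sigma\to k^t$ is $J(A_\Sigma)$. Indeed, $\Sigma$ is closed under forming block triangular matrices, so each element of $A_\Sigma$ has the form $x=b\sigma^{-1}a$, with $\sigma\in\Sigma$ and $a,b$ over $A$. If $x$ is in the kernel then $\left(\begin{smallmatrix}\sigma&a\\ b&1\end{smallmatrix}\right)\in\Sigma$, so the Schur complement $1-x$ is a unit.

For $\eps=(\eps_1,\eps_2)$ we call $S=A_\Sigma$ \emph{the ring of the family of blocks}. It has type~$2$, with $I=\Ker\eps_1$ and $K=\Ker\eps_2$.

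\begin{Prop}\label{isend}
The ring of any family of blocks satisfies {\rm(B1)--(B3)}. Hence it is the endomorphism ring of a cyclic biuniform module.
\end{Prop}

\begin{proof}
Let $N\in\mathcal N_S$, $\sigma\in\Sigma_I$ and $z\in N^n$ with $\sigma z=0$. The submodule $W$ generated by the entries of $z$ has $d_1(W)=0$. By Lemma~\ref{operations}(i) also $d_2(W)=0$, so $W=0$ by Nakayama's Lemma. Thus $\Sigma_I$ acts injectively on columns over $N$.

Taking $N=S$ gives (B1), and (B2) follows by symmetry. For $\tau\in\Sigma_K$, Lemma~\ref{operations}(ii) applied to the zero module shows that $S^{1\times n}/S^{1\times n}\tau\in\mathcal N_S$. Taking this module for $N$ gives (B3). Now apply Theorem~\ref{realization}.
\end{proof}

\section{Determining the monoids}

Formula \eqref{tor2} lets us compare an arbitrary zero product with the defining ones.

\begin{Lemma}\label{syzygy}
Let $B=A_\Sigma$ and $m\ge1$. Let $F',G'\in M_m(B)$ satisfy $G'F'=0$, with $\eps_1(F')$ and $\eps_2(G')$ invertible. Let $\Omega$ and $X$ be the kernel and the cokernel of $G'\colon B^m\to B^m$. Then $\Omega$ is projective, $\Tor_1^B(X,k_1)=\Tor_1^B(X,k_2)=0$, and
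\[0<d_2(\Omega)=\sum_is_i\dim\kappa_i(X)\le d_1(\Omega)=m.\]
\end{Lemma}

\begin{proof}
By Lemma~\ref{tor}, $0\to\Omega\to B^m\to B^m$ is a projective resolution of $X$. The map $\Omega\otimes_Bk_1\to k^m$ is injective because $\Tor_2^B(X,k_1)=0$, and surjective because $F'B^m\subseteq\Omega$. So $d_1(\Omega)=m$ and $\Tor_1^B(X,k_1)=0$.

Since $\eps_2(G')$ is invertible, $\Tor_1^B(X,k_2)=0$ and $\Omega\otimes_Bk_2\cong\Tor_2^B(X,k_2)$. This gives the formula for $d_2(\Omega)$, and $d_2(\Omega)\le m$ by Lemma~\ref{rank}. If $d_2(\Omega)=0$, then all $\kappa_i(X)=0$, so $G'B^m$ is projective by Lemma~\ref{tor}. Then $B^m\cong\Omega\oplus G'B^m$, and $G'B^m$ has $(d_1,d_2)=(0,m)$. This contradicts Lemma~\ref{rank}.
\end{proof}

Below we use algebra maps from $A$ to the ring $T_2(k)$ of upper triangular $2\times2$ matrices, with each diagonal entry given by $\eps_1$ or $\eps_2$. Such a map inverts $\Sigma$, so it extends to $B$.

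\begin{Lemma}\label{vanishing}
Let $X$ be a right $B$-module.
\begin{itemize}
\item[(i)] If block $i$ has type $\mathsf r$ and $\Tor_1^B(X,k_1)=0$, then $\kappa_i(X)=0$.
\item[(ii)] If block $i$ has type $\mathsf l$ and $\Tor_1^B(X,k_2)=0$, then $\kappa_i(X)=0$.
\end{itemize}
\end{Lemma}

\begin{proof}
Put $j=1$ in (i) and $j=2$ in (ii). Send each variable $x$ to the matrix $\mathrm{diag}(\eps_j(x),\eps_2(x))$, with one exception in block $i$. In (i) the exception is $f_2\mapsto e_{12}$, and in (ii) it is $z_{22}\mapsto1+e_{12}$. In (i), $G_i$ becomes $\mathrm{diag}(e_{22},e_{22})$ and $F_i$ becomes $(e_{11},e_{12})^t$. In (ii), $G_i$ becomes $(1,0)$ and $F_i$ becomes $\mathrm{diag}(0,-e_{12})$. So the relations hold, and $M=k^2$ becomes a left $B$-module with an exact sequence
\[0\to k_j\to M\to k_2\to0.\]
The map $\lambda_i(M)\to\lambda_i(k_2)$ is not onto: its image is $0$ in (i), and $k\oplus0$ in (ii). But $\Tor_2^B(X,M)\to\Tor_2^B(X,k_2)$ is onto, since $\Tor_1^B(X,k_j)=0$. By the naturality of \eqref{tor2}, $\kappa_i(X)=0$.
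\end{proof}

\begin{Prop}\label{monoid}
Let $S$ be the ring of a family of blocks. Let $H$ be the submonoid of $\N_0$ generated by those $n$ for which a block of type $n$ occurs.
\begin{itemize}
\item[(i)] $H_r\cap\N_0=H_\ell\cap\N_0=H$.
\item[(ii)] If a block of type $\mathsf r$ occurs then $\infty\in H_r$. If a block of type $\mathsf l$ occurs then $\infty\in H_\ell$.
\item[(iii)] If all blocks have type $\mathsf r$ then $H_\ell=\{0\}$. If all blocks have type $\mathsf l$ then $H_r=\{0\}$.
\end{itemize}
\end{Prop}

\begin{proof}
Theorem~\ref{classification} applies to $S$ by Proposition~\ref{isend}.

(i) Lemma~\ref{GF} gives $H\subseteq H_r\cap\N_0=H_\ell\cap\N_0$. We show by induction that each finite $m\in H_r$ lies in $H$. For $m\ge1$, take $F',G'\in M_m(S)$ from Lemma~\ref{GF}, and let $\Omega,X$ be as in Lemma~\ref{syzygy}. By Lemma~\ref{vanishing}, blocks of types $\mathsf r$ and $\mathsf l$ do not contribute to $b=d_2(\Omega)$. So $b\in H$ and $0<b\le m$. As in the proof of Theorem~\ref{classification}(ii), $\Omega\cong S^b\oplus P'$ with $\dim P'=(m-b,0)$. By induction $m-b\in H$, and therefore $m\in H$.

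(ii) For a block of type $\mathsf r$, the relation $F=Yf_1F$ shows that $C=Sf_1+Sf_2$ is idempotent. By (F5), $CS$ is the trace of a countably generated projective right module $P$. As $0\ne CS\subseteq K$, we have $0\ne P=PK$. Thus $\dim P^{(\omega)}=(\infty,0)$.

(iii) Let all blocks have type $\mathsf r$. Let $Q=IQ$ be a projective left module, with trace $L$. Then $L=L^2\subseteq I$, so $L=LI$ and
\[\Tor_1^S(S/L,k_1)\cong(L\cap I)/LI=0.\]
By Lemma~\ref{vanishing} all $\kappa_i(S/L)$ vanish, so $L$ is a projective right module by Lemma~\ref{tor}. Since $L=LI$, Theorem~\ref{classification}(i) gives $L=0$. Hence $Q=0$.

The second statements of (ii) and (iii) follow by symmetry.
\end{proof}

\begin{Th}\label{pairs}
Every admissible pair is the pair $(H_r,H_\ell)$ of the endomorphism ring of a cyclic biuniform module.
\end{Th}

\begin{proof}
Let $H$ be the common finite part of the pair. If $H\ne\{0\}$, take a block of type $n$ for each nonzero $n$ in a generating set of $H$. If $H=\{0\}$, take a block of type $\mathsf r$ if the first monoid contains $\infty$, and a block of type $\mathsf l$ if the second one does. Propositions~\ref{isend} and \ref{monoid} then cover every pair except $(\{0\},\{0\})$.

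For that pair take $S=\mathbb Z_{(2)}\cap\mathbb Z_{(3)}$, with $I=2S$ and $K=3S$. It is a principal ideal domain, so all projective modules are free and (B1) and (B2) hold. If $\sigma x=y\tau$, then $z=\sigma^{-1}y=x\tau^{-1}$ has entries in both $\mathbb Z_{(2)}$ and $\mathbb Z_{(3)}$. This gives (B3), and Theorem~\ref{realization} applies.
\end{proof}

This completes the proof of the Main Theorem.

\begin{Ex}\label{notpure}
\emph{For a biuniform module satisfying \eqref{dagger}, the ideals $T$ and $L$ need not be pure.} Let $S$ be the ring of two blocks $(g,f)$ and $(g',f')$ of type $1$. By Theorem~\ref{classification}(iv), $t=f'-f\in T$ and $l=g-g'\in L$. Define $S\to T_2(k)$ by
\[f\mapsto e_{22},\quad g\mapsto e_{11},\quad f'\mapsto e_{22}+e_{12},\quad g'\mapsto e_{11}-e_{12}.\]
Its diagonal is $(\eps_2,\eps_1)$. Both $t$ and $l$ map to $e_{12}$, so $Kt$ and $lI$ map to zero. Therefore $t\notin Tt$ and $l\notin lL$. So $T$ is not a pure right ideal and $L$ is not a pure left ideal.
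\end{Ex}

\begin{Ex}
Let $U$ be a cyclic biuniform module with $H_r=\N_0^*\setminus\{1\}$. The functor $-\otimes_SU$ is an equivalence between projective right $S$-modules and direct summands of direct sums of copies of $U$ \cite[Theorem~4.7]{Fa}. For finite $n\ge2$, the module $V_n=P_n\otimes_SU$ is the union of a chain of copies of $U^n$, by the proof of Lemma~\ref{GF}. So $V_2$ and $V_3$ are indecomposable direct summands of $U^{(\omega)}$, of Goldie dimensions $2$ and $3$, and $V_2^3\cong V_3^2$.
\end{Ex}

\section{A monoid of projective modules that is not finitely generated}

Let $V^*(B)$ denote the monoid of isomorphism classes of countably generated projective right $B$-modules. Adding a third map $A\to k$ to the construction answers the question in \cite[\S1.4]{HP14}.

\begin{Th}\label{notfg}
There is a $k$-algebra $B$ with $B/J(B)\cong k\times k\times k$ such that $V^*(B)$ is not finitely generated.
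\end{Th}

\begin{proof}
Take one block $(G_n,F_n)$ of type $n$ for each $n\ge1$. Define $\eps_3\colon A\to k$ by $\eps_3(F_n)=e_{11}$ and $\eps_3(G_n)=1-e_{11}$. Let $\Sigma$ consist of all matrices invertible under $\eps_1$, $\eps_2$ and $\eps_3$, and let $B=A_\Sigma$. The three maps are distinct, so $B/J(B)\cong k^3$ by \S\ref{semilocal}. Define $k_3$ and $d_3$ from $\eps_3$, and call $(d_1,d_2,d_3)$ the dimension.

The assignments $F_n\mapsto\mathrm{diag}(f_0,0,\dots,0)$ and $G_n\mapsto\mathrm{diag}(g_0,1,\dots,1)$ define a map $A\to S_0$ that reduces to $\eps_3$ modulo $I_0$ and to $\eps_2$ modulo $K_0$. As in Lemma~\ref{rank}, it follows that
\begin{equation}\label{third}
d_3(P)\ge d_2(P)\quad\text{for every projective right $B$-module }P.
\end{equation}

Since $F_n+G_n$ is invertible over $B$, (F4) gives a projective module of dimension $(n,0,1)$ for every $n\ge1$. Suppose that $V^*(B)$ is finitely generated. Write such a module as a sum of generators, with $n$ larger than all their finite coordinates. Exactly one summand has $d_3\ne0$. So there is a projective module of dimension $(m,0,0)$ with $0<m<\infty$.

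Apply Lemma~\ref{GF} with $I=\Ker\eps_1$ and $K=\Ker\eps_2\cap\Ker\eps_3$. We get $F',G'\in M_m(B)$ with $G'F'=0$ and with $\eps_1(F')$, $\eps_2(G')$ and $\eps_3(G')$ invertible. Let $\Omega$ and $X$ be as in Lemma~\ref{syzygy}. Then $d_2(\Omega)=\sum_nn\dim\kappa_n(X)$ is finite and positive. As $\eps_3(G')$ is invertible, $\Omega\otimes_Bk_3\cong\Tor_2^B(X,k_3)$. Since $\dim\lambda_n(k_3)=n-1$, formula \eqref{tor2} gives
\[d_3(\Omega)=\sum_n(n-1)\dim\kappa_n(X)<d_2(\Omega).\]
This contradicts \eqref{third}.
\end{proof}

\end{document}
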